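\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\prob}{\mathbf P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Marcus--de Oliveira conjecture for well-separated spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conjecture of Marcus and de Oliveira that the determinant of a
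sum of two normal matrices lies in the convex hull of the products obtained by
matching their eigenvalues. We prove it for any two spectra, in any order,
once one of them has been translated far enough. If neither spectrum contains
three collinear points, the required translation depends only on the two sets
of eigenvalues, and not on the multiplicities or the order. Above order four,
the best previous theorem requires one spectrum to lie on a circle or a line.
The proofs rest on a dimension-free factorization of the determinant over the
collinear blocks of a planar assignment problem. The conjecture without
separation remains open.
\end{abstract}

\section{Introduction}

What the eigenvalues of two matrices say about the determinant of their sum is
an old question of matrix analysis. If the matrices are normal and commute,
the determinant is a product over a matching of the two spectra. Marcus
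\cite{Marcus} and de Oliveira \cite{Oliveira} conjectured that these products
control the non-commuting case too. Namely, if $A$ and $B$ are normal
matrices of order $n$ with eigenvalues $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$,
then
\begin{equation}\label{conj}
\det(A+UBU^*)\in\conv\Big\{\prod_{i=1}^n(a_i+b_{\pi(i)}):\pi\in\mathfrak S_n\Big\}
\qquad\text{for every unitary }U.
\end{equation}

The inclusion is known for $n\le3$ \cite{BMP}, and a proof for $n=4$ has
recently been announced \cite{Zheng}. In arbitrary order, the strongest result
is that of Huang \cite{Huang}: \eqref{conj} holds whenever one of the two
spectra lies on a circle or a line. We know of no earlier theorem that, for
$n\ge5$, lets both spectra have an arbitrary shape.

In this paper the condition on the shape is replaced by a condition on the
separation between the spectra of $A$ and $-B$. We prove the following.
\begin{itemize}
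\item For every pair of normal matrices, \eqref{conj} holds for
$(A+\lambda I,B)$ for all $\lambda\in\mathbb C$ outside a bounded set.
\item If neither spectrum contains three collinear points, this bounded set
can be chosen independently of the multiplicities. For any prescribed numbers
of distinct eigenvalues, there is thus a non-empty open set of eigenvalue
configurations for which the conjecture holds in all orders at once.
\end{itemize}
Both inclusions are exact and hold for all $U$. Table~\ref{tab} compares them
with earlier results. We do not prove \eqref{conj} in full.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
 & Order & Shape of the spectra & Separation needed\\
\midrule
\cite{BMP}, \cite{Zheng} & $n\le3$, $n=4$ & arbitrary & none\\
\cite{Drury06} & any & each on a circle or a line & none\\
\cite{Huang} & any & one on a circle or a line & none\\
\midrule
Theorem~\ref{thm:1} & any & arbitrary & may depend on the order\\
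Theorem~\ref{thm:2} & any & no three collinear points & independent of the order\\
\bottomrule
\end{tabular}
\caption{Conditions under which \eqref{conj} holds for every unitary $U$.}
\label{tab}
\end{table}

\paragraph{Agenda} Section~\ref{sec:model} rewrites the problem in terms of
sums of logarithms over matchings. Section~\ref{sec:main} states the theorems
and Section~\ref{sec:prior} reviews related work. Sections~\ref{sec:disc}
and~\ref{sec:conc} explain the mechanism and the limits of the results. All
proofs are in the appendix.

\section{Problem formulation}\label{sec:model}

We absorb $U$ into $B$ and write $A=\sum_{a\in\cA}aP_a$ and
$B=\sum_{b\in\cB}bQ_b$. Here $\cA,\cB\subset\mathbb C$ are finite sets, and
$(P_a)$, $(Q_b)$ are families of orthogonal projections, possibly zero, each
summing to $I$. Elements of $\cA$, $\cB$ and $\cA\times\cB$ are called
\emph{rows}, \emph{columns} and \emph{cells}. For arrays indexed by cells we
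put $\ip Mx=\sum M_{ab}x_{ab}$ and $\|M\|=\max|M_{ab}|$. The \emph{margins}
of an array are its row and column sums.

A \emph{table} is a non-negative array with margins $(\rank P_a)$ and
$(\rank Q_b)$. Integer tables are exactly the arrays that count how often some
permutation matches $a$ with $b$. The pair $(A,B)$ defines the table
\[
S_{ab}=\tr(P_aQ_b)=\|P_aQ_b\|_2^2,
\]
where $\|\cdot\|_2$ is the Frobenius norm. For a complex array $x$, set
\begin{equation}\label{DK}
D(x)=\det\Big(\sum_{a,b}e^{x_{ab}}P_aQ_b\Big),\qquad
\cK(x)=\conv\big\{e^{\ip Nx}:N\text{ an integer table}\big\}.
\end{equation}
Adding to $x_{ab}$ a function of $a$ alone, or of $b$ alone, multiplies $D(x)$
and $\cK(x)$ by the same non-zero number. Moreover,
\[
\lambda+a+b=\frac{(\lambda+a)(\lambda+b)}{\lambda}
\Big(1-\frac{ab}{(\lambda+a)(\lambda+b)}\Big).
\]
For large $|\lambda|$, the conjecture for $(A+\lambda I,B)$ is therefore the
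statement $D(x)\in\cK(x)$ with
\begin{equation}\label{x}
x_{ab}=\log(1+\eps\alpha_a\beta_b),\qquad
\alpha_a=\frac a{1+ha},\qquad\beta_b=\frac b{1+hb},
\end{equation}
where $(\eps,h)=(-\lambda^{-2},\lambda^{-1})$. The choice $(\eps,h)=(t,0)$
gives $D(x)=\det(I+tAB)$.

\section{Main theoretical results}\label{sec:main}

\subsection{Warming up: the first order}

Fix $n$ and let $\eps,h\to0$. Then $D(x)=1+\ip Sx+O(|\eps|^2)$, and $S$ is an
average of integer tables. So $D(x)$ is within $O(|\eps|^2)$ of the polygon
$\cK(x)$, whose diameter is $O(|\eps|)$. This is the argument of Hoffman and
Wielandt \cite{HW}. It does not give the inclusion, however small $\eps$ is,
because non-commuting pairs can reach the boundary of the polygon. Near such
pairs, terms of every order in $\eps$ have to be accounted for.

\subsection{Arbitrary spectra}

\begin{theorem}[Large translations]\label{thm:1}
Let $A,B$ be normal matrices of order $n$, with eigenvalues $(a_i)$ and
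$(b_i)$. There is $\lambda_0>0$ such that, for every unitary $U$ and all
complex $\lambda,t$ with $|\lambda|\ge\lambda_0$ and $|t|\le1/\lambda_0$,
\begin{align}
\det(\lambda I+A+UBU^*)&\in\conv\Big\{\prod_{i}(\lambda+a_i+b_{\pi(i)}):
\pi\in\mathfrak S_n\Big\},\label{main1}\\
\det(I+tAUBU^*)&\in\conv\Big\{\prod_{i}(1+ta_ib_{\pi(i)}):
\pi\in\mathfrak S_n\Big\}.\label{main2}
\end{align}
\end{theorem}

\begin{remark}
If $A$ is invertible, \eqref{main2} applied to $A^{-1}$ shows that
\eqref{conj} holds for $(A,tB)$ for all sufficiently small complex $t$.
\end{remark}

\subsection{A separation that does not depend on the order}

\begin{theorem}[All multiplicities]\label{thm:2}
Let $\cA,\cB\subset\mathbb C$ be finite sets, neither of which contains three
distinct collinear points. There is $\lambda_0=\lambda_0(\cA,\cB)$ such that
the conclusions of Theorem~\ref{thm:1} hold for every $n$ and all normal
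matrices $A,B$ of order $n$ with spectra contained in $\cA$ and $\cB$,
respectively. The same $\lambda_0$ works for all sufficiently small
perturbations of the points of $\cA$ and $\cB$.
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:2} the products need not be close to one another.
Exchanging two partners typically turns a product by an angle of order
$|\lambda|^{-2}$. When the multiplicities are much larger than $|\lambda|^2$,
the products can wind around the origin many times.
\end{remark}

\section{Other related work}\label{sec:prior}

Fiedler \cite{Fiedler} proved \eqref{conj} for Hermitian matrices. Drury
\cite{Drury06} treated two spectra that each lie on a circle or a line, and
Shitov \cite{Shitov} allowed three non-real eigenvalues in one of two
otherwise real spectra. Huang's theorem \cite[Theorem 1.1]{Huang} contains
these cases. It is an ingredient of our Theorem~\ref{thm:1}, but not of
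Theorem~\ref{thm:2}. The reduction to \eqref{x} is an instance of the
fractional linear invariance used in \cite{Drury06,Huang}. Asiryan
\cite{Asiryan} gives a proof for real normal matrices of order four that is
independent of \cite{Zheng}.

Merikoski and Virtanen \cite{MV} asked whether the convex weights in
\eqref{conj} can be chosen as a function of $U$ alone. Drury \cite{Drury92}
showed that they cannot, already for $n=4$. The weights constructed below
depend on the spectra.

\section{Discussion and outlook}\label{sec:disc}

\paragraph{Intuition behind the proofs} A line separating $D(x)$ from $\cK(x)$
singles out a linear assignment problem between two planar point sets. Let
$\eta$ be the mass that $S$ puts outside the contact set of an optimal dual
solution. Removing this mass moves the determinant towards the separating
side by an amount of order $\eta|\eps|$. The contact set contains complete
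bipartite blocks, each with collinear rows and collinear columns. We show
that $D(x)$ factors over these blocks with relative error $O(\eta|\eps|^2)$.
Each factor is then written exactly as an average over matchings. Matchings
chosen in different blocks may compete for an eigenvalue, but only with
probability $O(\eta)$.

\paragraph{The role of the plane} The errors must be linear in $\eta$; a
bound of order $\sqrt\eta$ would not suffice. The linear bound comes from a
forest property of planar contact sets, Lemma~\ref{lem:geo}(b). For example,
this property excludes the $4\times4$ pattern with empty diagonal, which
supports orthogonal matrices that do not split into blocks.

\paragraph{What is not proved} The threshold $\lambda_0$ is obtained by
contradiction and is not explicit. We do not show that it stays bounded as a
configuration approaches one with collinear or coinciding points. Nor do we
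know whether Theorem~\ref{thm:2} holds without its hypothesis on collinear
points.

\section{Conclusion}\label{sec:conc}

Every pair of spectra satisfies the Marcus--de Oliveira conjecture after a
sufficiently large translation. For sets of eigenvalues in general position,
one threshold serves for all multiplicities. Spectra that are neither well
separated nor covered by the earlier results in Table~\ref{tab} are left open.

\appendix
\section{Postponed proofs}

Besides Huang's theorem, as stated in the introduction, we use three classical
facts.
\begin{itemize}
\item \emph{Integrality.} Every table is an average of integer tables. A real
array with integer margins can be rounded, each entry up or down, without
changing its margins.
\item \emph{Hoffman's bound} \cite{Hoffman}. The distance from a point to a
non-empty polyhedron $\{y:My\le d\}$ is at most $C(M)$ times the largest
violation of a constraint, whatever $d$ is.
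\item \emph{Two projections} \cite{Halmos}. Two orthogonal projections split
$\mathbb C^n$ orthogonally into common eigenlines and invariant planes on
which both have rank one.
\end{itemize}
In Sections~\ref{A1} and~\ref{A2}, constants depend only on $|\cA|$ and $|\cB|$.

\subsection{Planar contact sets}\label{A1}

Fix $\zeta\in\mathbb C$ with $|\zeta|=1$ and put $[a,b]=\Re(\zeta ab)$. This
is a non-degenerate real bilinear form. A \emph{slack} is a non-negative array
$s_{ab}=f_a+g_b-[a,b]$ with $f,g$ real. It satisfies
\begin{equation}\label{rect}
s_{ab}+s_{a'b'}-s_{ab'}-s_{a'b}=-[a-a',b-b'].
\end{equation}
Its \emph{contact set} $G=\{s=0\}$ is a bipartite graph on $\cA\sqcup\cB$. A
\emph{block} is a maximal rectangle $e=\cA_e\times\cB_e\subset G$ with at
least two rows and two columns.

Choose $|\theta|=1$ so that $a\mapsto\Re(\theta a)$ is injective on $\cA$ and
$b\mapsto\Im(\zeta\bar\theta b)$ is injective on $\cB$. Order the rows and
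columns by these coordinates. The \emph{corners} of a block are the four cells
formed by its first and last rows and its first and last columns. Its other
rows and columns are \emph{interior}. A pair $(X,Y)$, with $X\subset\cA$ and
$Y\subset\cB$, \emph{splits} $e$ if $X$ contains some but not all rows of $e$
and $Y$ contains some but not all columns of $e$.

\begin{lemma}\label{lem:geo}
\textup{(a)} The rows of a block $e$ are collinear. A column adjacent to two
rows of $e$, or to an interior row of $e$, belongs to $\cB_e$. The same holds
with rows and columns exchanged. Distinct blocks share at most one row and at
most one column, and these are not interior.

\textup{(b)} If $(a_0,b_0)\notin G$, the subgraph of $G$ induced by the
neighbours of $a_0$ and the neighbours of $b_0$ is a forest.

\textup{(c)} A pair of initial segments splits at most one block.
\end{lemma}

\begin{proof}
(a) Collinearity follows from \eqref{rect} with two distinct columns of $e$.
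For $b\in\cB_e$ and any column $b'$, the function
$a\mapsto s_{ab'}=s_{ab'}-s_{ab}$ is affine and non-negative on $\cA_e$. If it
vanishes at two rows, or at an interior row, it vanishes on $\cA_e$, and
$b'\in\cB_e$ by maximality. Thus a block is determined by any two of its rows,
or by one interior row. Columns are treated in the same way.

(b) Put $s_0=s_{a_0b_0}>0$ and $\ell_b(y)=-[y,b-b_0]$. For rows $a$ and
columns $b$ of the subgraph, \eqref{rect} gives $\ell_b(a-a_0)=s_0+s_{ab}$.
This is at least $s_0$, with equality exactly on the edges. Suppose there is a
cycle. The vectors $a-a_0$, for $a$ on the cycle, then lie in an open
half-plane and on distinct rays. Let $a$ be extreme in angle. Let $b\ne b'$ be
its neighbours on the cycle, and let $a',a''$ be the other neighbours of
$b,b'$, respectively. By symmetry we may assume that
\[
a'-a_0=u(a-a_0)+v(a''-a_0),\qquad u\ge0,\ v>0 .
\]
Applying $\ell_{b'}$ gives $u+v\ge1$. Applying $\ell_b$ gives
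$s_0=us_0+v\,\ell_b(a''-a_0)$, so $\ell_b(a''-a_0)=s_0$. Hence $\ell_b$ and
$\ell_{b'}$ agree on the independent vectors $a-a_0$ and $a''-a_0$. This
contradicts $b\ne b'$.

(c) Define the two segments by thresholds that differ from all the
coordinates, and suppose they split $e$ and $e'$. In $e$, take a strict convex
combination $a$ of two rows and a strict convex combination $b$ of two columns
whose coordinates equal the thresholds. Take $a',b'$ in $e'$ in the same way.
Then $\theta(a-a')$ is imaginary and $\zeta\bar\theta(b-b')$ is real, so
$[a-a',b-b']=0$. Averaging \eqref{rect} shows that $s$ vanishes between the
two chosen rows of $e$ and the two chosen columns of $e'$. By (a), $e=e'$.
\end{proof}

For a block $e$, let $X_e$ and $Y_e$ be the initial segments that end at its
first row and its first column. Define $\varphi_e:\cA\to\cA_e$ to be the
identity on $\cA_e$. Any other row is sent to the first row of $e$ if it lies
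in $X_e$, and to the last row of $e$ otherwise. Define $\psi_e:\cB\to\cB_e$
in the same way. By Lemma~\ref{lem:geo}(a) and (c),
\begin{equation}\label{retract}
\text{for each block }e'\ne e,\quad\varphi_e\text{ is constant on }\cA_{e'}
\ \text{ or }\ \psi_e\text{ is constant on }\cB_{e'} .
\end{equation}
We set
\[
P^e_a=\sum_{\varphi_e(a')=a}P_{a'},\quad Q^e_b=\sum_{\psi_e(b')=b}Q_{b'},\quad
S^e_{ab}=\tr(P^e_aQ^e_b),\quad x^e_{ab}=x_{\varphi_e(a)\psi_e(b)} .
\]
The array $S^e$ is supported on $e$, has integer margins, and satisfies
$\ip{S^e}x=\ip S{x^e}$. The number $D_e=D(x^e)$ is the determinant
\eqref{DK} for the projections $(P^e_a)$, $(Q^e_b)$. Finally, let
\[
\eta=\sum_{(a,b)\notin G}S_{ab},\qquad m=S-\sum_eS^e .
\]

\subsection{Factorization of the determinant}\label{A2}

A \emph{word} is a product of projections $P_a$ and $Q_b$.

\begin{lemma}\label{lem:word}
If a word $w$ of length $r$ contains both $P_a$ and $Q_b$ for some
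$(a,b)\notin G$, then $\|w\|_2\le C^r\sqrt\eta$ and $|\tr w|\le C^r\eta$.
\end{lemma}

\begin{proof}
It suffices to prove, for $(a,b)\notin G$, that
\begin{equation}\label{word}
\|P_a\,Q_{b_1}P_{a_1}\cdots Q_{b_k}P_{a_k}\,Q_b\|_2\le C^k\sqrt\eta .
\end{equation}
Indeed, a non-zero $w$ contains such a factor or its adjoint. Also, $\tr w$ is
the trace of the product of one such factor and the adjoint of another.

The case $k=0$ is immediate. For $k=1$, the word $P_aQ_{b_1}P_{a_1}Q_b$ has
norm at most $\sqrt\eta$ unless $(a_1,b_1)$ is an edge of the forest that
Lemma~\ref{lem:geo}(b) attaches to $(a,b)$. Its sum over all $a_1$ is zero
when $b_1\ne b$, and its sum over all $b_1$ is zero when $a_1\ne a$. So, at
each vertex of the forest, the words on the incident edges sum to
$O(\sqrt\eta)$. Removing leaves one at a time proves \eqref{word}.

Let $k\ge2$. If $a_1=a_2$, replace $P_{a_1}$ by $I-\sum_{a'\ne a_1}P_{a'}$.
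Then, if $b_1=b_2$, replace $Q_{b_2}$ by $I-\sum_{b'\ne b_2}Q_{b'}$. This
gives a bounded number of words. Each is zero, or is shorter, or has
$a_1\ne a_2$ and $b_1\ne b_2$. In the last case, since a forest has no
$4$-cycle, one of the cells $(a,b_j)$, $(a_i,b)$, $(a_i,b_j)$ with $i,j\le2$
is outside $G$. The word then contains a shorter word of the form
\eqref{word}, or its adjoint. Induction on $k$ finishes the proof.
\end{proof}

For an array $\xi$, put $\Gamma(\xi)=\sum\xi_{ab}P_aQ_b$ and
$\Delta_r(\xi)=\tr\Gamma(\xi)^r-\sum S_{ab}\xi_{ab}^r$. For small $\|x\|$ and
$\xi_{ab}=e^{x_{ab}}-1$, the logarithmic series gives
\[
D(x)=e^{\ip Sx+\Lambda(x)},\qquad
\Lambda(x)=\sum_{r\ge2}\frac{(-1)^{r-1}}r\Delta_r(\xi).
\]

\begin{lemma}\label{lem:factor}
For all $\xi$ and $r$,
\begin{equation}\label{moments}
\Big|\Delta_r(\xi)-\sum_e\Delta_r(\xi^e)\Big|\le(C\|\xi\|)^r\eta .
\end{equation}
Hence, for small $\|x\|$, we have
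$\Lambda(x)=\sum_e\Lambda(x^e)+O(\eta\|x\|^2)$ and
\begin{equation}\label{factor}
D(x)=e^{\ip mx+O(\eta\|x\|^2)}\prod_eD_e .
\end{equation}
Moreover, every entry of $m$ is within $O(\eta)$ of an integer.
\end{lemma}

\begin{proof}
Call a quantity negligible if it obeys a bound like the one in
\eqref{moments}. We have
\[
\Delta_r(\xi)=\sum_{a_1,b_1,\ldots,a_r,b_r}
\tr(P_{a_1}Q_{b_1}\cdots P_{a_r}Q_{b_r})
\Big(\prod_{i=1}^r\xi_{a_ib_i}-\xi_{a_1b_1}^r\Big).
\]
Terms that use only one row and one column vanish. Every other term is
negligible unless all its rows and columns belong to one block. If it uses at
least two rows and two columns, this is Lemma~\ref{lem:word}. Suppose it uses
a single row $a$. Its word then contains $Q_bP_aQ_{b'}$ with $b\ne b'$, and
this occurrence of $P_a$ can be replaced by $-\sum_{a'\ne a}P_{a'}$. Another
occurrence of $P_a$ remains, so we are back in the previous case. A single
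column is handled symmetrically.

By Lemma~\ref{lem:geo}(a) the block is unique. So $\Delta_r$ differs
negligibly from $\sum_e\Delta_{r,e}$, where $\Delta_{r,e}$ is the sum above
restricted to the rows and columns of $e$. It depends only on $\xi|_e$.

Suppose $\xi|_e$ depends only on the row. Constant row sequences then
contribute nothing to $\Delta_{r,e}(\xi)$. For any other row sequence in
$\cA_e$, the sum of the traces over all column sequences is
$\tr(P_{a_1}\cdots P_{a_r})=0$. The column sequences that leave $\cB_e$
contribute negligibly, by Lemmas~\ref{lem:geo}(a) and~\ref{lem:word}. Thus
$\Delta_{r,e}(\xi)$ is negligible. The same is true if $\xi|_e$ depends only
on the column. By \eqref{retract}, $\Delta_r(\xi^e)-\Delta_{r,e}(\xi)$ is
therefore negligible for every $\xi$. This proves \eqref{moments}, and
summing over $r$ gives \eqref{factor}.

For the last claim, write $M(X,Y)$ for the sum of an array $M$ over
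$X\times Y$. Suppose $(X,Y)$ splits no block, and let $\xi$ be the indicator
of $X\times Y$. The previous paragraph gives $\Delta_2(\xi)=O(\eta)$. Let
$\nu_i\in[0,1]$ be the eigenvalues of $\Gamma(\xi)$, which is a product of two
projections. Then $S(X,Y)=\sum\nu_i$ and
$-\Delta_2(\xi)=\sum\nu_i(1-\nu_i)$. Hence
\begin{equation}\label{integer}
S(X,Y)\in\mathbb Z+O(\eta)\qquad\text{whenever $(X,Y)$ splits no block.}
\end{equation}

It suffices to show that $m(X,Y)\in\mathbb Z+O(\eta)$ for initial segments
$X,Y$. If $(X,Y)$ does not split $e$, then $S^e(X,Y)$ is a sum of margins of
$S^e$, hence an integer. So we may assume that $(X,Y)$ splits a block $e$,
which is unique. Put $X'=\varphi_e^{-1}(X)\subset X$ and
$Y'=\psi_e^{-1}(Y)\subset Y$. Then
\[
S(X,Y)-S^e(X,Y)=S(X\setminus X',Y)+S(X',Y\setminus Y').
\]
Neither pair on the right splits $e$. On any other block, $X'$ agrees with
$X_e$ and $Y'$ agrees with $Y_e$. If one of the two pairs split that block,
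so would a pair in $\{X,X_e\}\times\{Y,Y_e\}$. This is impossible, because
these four pairs of initial segments all split $e$. Now \eqref{integer}
applies.
\end{proof}

\subsection{The argument common to both theorems}\label{A3}

If either theorem is false, there is a sequence of families of projections and
of arrays $x$, indexed by fixed sets $\cA,\cB$, such that
\[
x_{ab}=\eps(ab+o(1)),\qquad0\ne\eps\to0,\qquad D:=D(x)\notin\cK(x).
\]
This includes the perturbations allowed in Theorem~\ref{thm:2}. Limits and
$O(\cdot)$ now refer to this sequence, and we pass to subsequences freely.
Since $D\ne0$, there is $\kappa$ with $|\kappa|=1$ such that
\begin{equation}\label{sep}
\Re\big(\kappa(z/D-1)\big)<0\qquad\text{for all }z\in\cK(x).
\end{equation}
We may assume that $\kappa\eps/|\eps|\to\zeta$. Consider the problem of
maximizing $\sum N_{ab}[a,b]$ over tables. Duality gives a slack $s$ whose
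contact set $G$ supports a table. The slack can be taken from the finite set
of vertices of the polyhedron of slacks, which does not depend on the margins.
So we may assume that $s$ is fixed. Then $\sigma:=\ip Ss\ge c\eta$ for a fixed
$c>0$. For real arrays $M$ with zero margins,
\begin{equation}\label{linear}
\Re\big(\kappa\ip Mx\big)=-|\eps|\big(\ip Ms+o(\|M\|)\big).
\end{equation}

In the rest of this subsection we assume that $\eta\to0$. Let $m^0$ be the
integer array nearest to $m$. By Lemma~\ref{lem:factor}, $\|m-m^0\|=O(\eta)$.
Eventually $m^0$ has the margins of $m$ and vanishes off $G$.

A \emph{rounding} of a block $e$ is a random non-negative integer array $N^e$
with the margins of $S^e$ and with $\E\,e^{\ip{N^e}x}=D_e$. Given independent
roundings of all blocks, put
\[
N=m^0+\sum_eN^e .
\]
This is an integer table, except on the event $\Omega$ that it has a negative
entry.

\begin{lemma}\label{lem:glue}
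Suppose $\eta\to0$. There cannot exist independent roundings and a set $L$ of
blocks with the following properties: $\|N^e-S^e\|=O(1)$ surely for $e\in L$,
the event $\Omega$ is determined by $(N^e)_{e\in L}$, and
$\prob(\Omega)=O(\eta)$.
\end{lemma}

\begin{proof}
Let $Z=\prod_{e\in L}e^{\ip{N^e}x}/D_e$. Then $\E Z=1$ and
$Z=1+\sum_{e\in L}\ip{N^e-\E N^e}x+O(|\eps|^2)$. The arrays $N^e-\E N^e$ have
zero margins and are supported on $G$. So $Z-1=O(|\eps|)$ and, by
\eqref{linear}, $\Re(\kappa(Z-1))=o(|\eps|)$, both uniformly. It follows that
\[
y:=\E[Z\mid\Omega^c]-1=-\E[(Z-1)\mathbf 1_\Omega]/\prob(\Omega^c)
\]
satisfies $y=O(\eta|\eps|)$ and $\Re(\kappa y)=o(\eta|\eps|)$. The point
$z=\E[e^{\ip Nx}\mid\Omega^c]$ lies in $\cK(x)$. By \eqref{factor} and
independence,
\[
z/D=e^{\ip{m^0-m}x+O(\eta|\eps|^2)}(1+y).
\]
Since $\ip{m^0-m}s=-\sigma$, formula \eqref{linear} gives
$\Re(\kappa(z/D-1))=|\eps|(\sigma+o(\eta))\ge0$. This contradicts \eqref{sep},
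also when $\eta=0$.
\end{proof}

For a cell $c=(a,b)$ of a block $e$, put $K^e_c=P^e_aQ^e_bP^e_a$ and
$V^e_c=\tr K^e_c(I-K^e_c)$. Put also $K_c=P_aQ_bP_a$. Applying \eqref{moments}
to the indicator of $c$ gives, for each fixed $r\ge1$,
\begin{equation}\label{cell}
\tr K_c^r(I-K_c)=\sum_{e\ni c}\tr (K^e_c)^r(I-K^e_c)+O(\eta).
\end{equation}
We call a rounding \emph{tame} if, at each corner $c$ of $e$, it can be written
as $N^e_c=\sum_uI_u$ with
\[
I_u\in\{0,1\},\qquad\prob(I_u=0)\le C(1-\nu_u).
\]
Here $u$ runs over an orthonormal eigenbasis of $K^e_c$ with eigenvalues
$\nu_u$, and $C$ is fixed along the sequence. The variables $I_u$ may be
dependent.

\begin{lemma}\label{lem:conflict}
Suppose $\eta\to0$ and the roundings are independent and tame. If $c$ is a
cell with $V^e_c=O(1)$ for all $e\ni c$, then $\prob(N_c<0)=O(\eta)$.
\end{lemma}

\begin{proof}
If $c$ is in no block, then $m_c=S_c\ge0$, so $m^0_c\ge0$. Suppose $c$ lies in
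an interior row or column of a block $e$. By Lemma~\ref{lem:geo}(a), it lies in
no other block and $S^e_c-S_c\le\eta$. So $m^0_c=0$. In both cases $N_c\ge0$.
We may thus assume that $c=(a,b)$ is a corner of every block containing it.
We drop the subscript $c$ from $K_c$ and $K^e_c$.

By \eqref{cell}, $\tr K(I-K)$ is bounded. So $K$ and the $K^e$ have a bounded
number of eigenvalues in $[\frac14,\frac34]$. Along a subsequence, some fixed
$\nu_0$ in this interval stays at distance at least $\gamma>0$ from all their
spectra. Let $\Pi$ be the spectral projection of $K$ for $(\nu_0,1]$, and let
$d$ be its rank. Let $\mathcal U_e$ be the set of basis eigenvectors $u$ of
$K^e$ with $\nu_u>\nu_0$.

Take a continuous function $\chi$ on $[0,1]$ that equals $-1/(1-\nu)$ for
$\nu\le\nu_0-\gamma$ and $1/\nu$ for $\nu\ge\nu_0+\gamma$. Then
$d-S_c=\tr K(I-K)\chi(K)$, and the same formula with $K^e$ gives
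$|\mathcal U_e|-S^e_c$. Approximate $\chi$ uniformly by polynomials and use
\eqref{cell}. This gives $m_c=d-\sum_e|\mathcal U_e|+o(1)$, so eventually
\begin{equation}\label{count}
m^0_c=d-\sum_{e\ni c}|\mathcal U_e| .
\end{equation}

Let $T_e=(I-Q^e_b)(I-P^e_a)Q^e_bP^e_a$, so that
$T_e^*T_e=(K^e)^2(I-K^e)$. Expand $T_e$ into words. Each has two rows with
different images under $\varphi_e$ and two columns with different images
under $\psi_e$. By Lemma~\ref{lem:word} and \eqref{retract}, such a word has
Frobenius norm $O(\sqrt\eta)$ unless all four belong to $e$. Every word in the
expansion of $K^e-K$ contains a row or a column outside $e$. So does every
word containing two distinct rows of another block. By
Lemmas~\ref{lem:geo}(a) and~\ref{lem:word},
\[
\|T_e(K-K^e)\|_2^2=O(\eta),\qquad\|T_eT_{e'}^*\|_2^2=O(\eta)\quad(e\ne e').
\]
For $u\in\mathcal U_e$ we have $\nu_u^2\ge1/16$ and
$\|(K-\nu_u)u\|\ge\gamma\|(I-\Pi)u\|$. Evaluating the two norms in the
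eigenbases therefore gives
\begin{equation}\label{overlap}
\sum_{u\in\mathcal U_e}(1-\nu_u)\|(I-\Pi)u\|^2=O(\eta),\qquad
\sum_{u\in\mathcal U_e,\,u'\in\mathcal U_{e'}}
(1-\nu_u)(1-\nu_{u'})|u^*u'|^2=O(\eta).
\end{equation}

Let $\mathcal F$ be the random family of those $u\in\bigsqcup_e\mathcal U_e$
with $I_u=0$. Put $\Sigma_1=\sum_{u\in\mathcal F}\|(I-\Pi)u\|^2$. Let
$\Sigma_2$ be the sum of $|u^*u'|^2$ over ordered pairs in $\mathcal F$ that
come from different blocks. By tameness, independence and \eqref{overlap},
$\E(\Sigma_1+\Sigma_2)=O(\eta)$.

If $N_c<0$, then $|\mathcal F|>d$ by \eqref{count}. So there is a combination
$w=\sum_{u\in\mathcal F}w_uu$ with $\sum|w_u|^2=1$ and $\Pi w=0$. Then
$1-\sqrt{\Sigma_2}\le\|w\|^2=\|(I-\Pi)w\|^2\le\Sigma_1$, and hence
$\Sigma_1+\Sigma_2\ge1/4$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

Here $n$ is fixed, and $x$ is given by \eqref{x} with $\eps,h\to0$. Let $N^*$
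be an integer table supported on $G$. For $z=e^{\ip{N^*}x}$, formula
\eqref{linear} gives $\Re(\kappa(z/D-1))=|\eps|(\sigma+o(1))$. So \eqref{sep}
forces $\eta\to0$. All the $V^e_c$ and all roundings are bounded. By
Lemmas~\ref{lem:glue} and~\ref{lem:conflict}, with $L$ the set of all blocks,
it remains to prove the following.

\begin{lemma}\label{lem:tame}
For small $\eps$ and $h$, every block $e$ has a tame rounding.
\end{lemma}

\begin{proof}
Write the rows of $e$ as $a=a_-+y_a(a_+-a_-)$, where $a_-$ and $a_+$ are the
first and last rows and $y_a\in[0,1]$. Put $H=\sum y_aP^e_a$. In the range of
each $Q^e_b$, choose an orthonormal basis that diagonalizes the compression of
$H$. For a vector $v$ of this basis, write $b(v)=b$. Define
\[
r_v(a)=\begin{cases}y_a&\text{if }v^*Hv\le\frac12,\\1-y_a&\text{otherwise,}\end{cases}
\qquad\rho_v=\sum_ar_v(a)\|P^e_av\|^2 .
\]
Let $r_0$ be the least positive number among the $y_a$ and $1-y_a$. An
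\emph{assignment} $\pi$ maps the $n$ basis vectors to $\cA_e$ and takes each
value $a$ exactly $\rank P^e_a$ times. Put
$z_\pi=\prod_v(1+\eps\alpha_{\pi(v)}\beta_{b(v)})$. We claim that some random
assignment satisfies
\begin{equation}\label{claim}
\E z_\pi=D_e,\qquad\E\,r_v(\pi(v))\le C\rho_v\quad\text{for all }v.
\end{equation}

Granting this, $N^e_{ab}=\#\{v:\pi(v)=a,\ b(v)=b\}$ is a rounding. Markov's
inequality gives $\prob(\pi(v)\ne a_-)\le C'v^*Hv$; this is trivial if
$v^*Hv>\frac12$. Now $H\le I-P^e_{a_-}$, and the compression of $P^e_{a_-}$ to
the range of $Q^e_b$ has the same non-zero eigenvalues as $K^e_{(a_-,b)}$. By
monotonicity of eigenvalues, the numbers $v^*Hv$ with $b(v)=b$, suitably
ordered, are at most the corresponding $1-\nu_u$. For the remaining
eigenvalues, which are zero, set $I_u=0$. This is tameness at $(a_-,b)$. For
$a_+$, use $I-H\le I-P^e_{a_+}$.

We prove \eqref{claim} by separation of convex sets. For weights $\mu_v\ge0$,
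put $\mu(\pi)=\sum_v\mu_vr_v(\pi(v))$ and $\bar\mu=\sum_v\mu_v\rho_v$. It
suffices to find, for all such weights and all $|\omega|=1$, an assignment with
\begin{equation}\label{dual}
\Re\big(\omega(z_\pi-D_e)\big)-\mu(\pi)\ge-C\bar\mu .
\end{equation}
Indeed, a strictly separating functional can be perturbed so that
$\omega\ne0$, and then normalized. Note that $|z_\pi-D_e|\le C_1|\eps|$ for
all $\pi$.

Suppose first that $\bar\mu\ge|\eps|$. The array $\|P^e_av\|^2$ is an average
of assignments, so $\mu(\pi)\le\bar\mu$ for some $\pi$. This gives
\eqref{dual} with $C=C_1+1$.

Suppose now that $\bar\mu<|\eps|$. Put $\mu'_v=\min(\mu_v,C_2|\eps|)$, with
$C_2$ to be chosen. Let $\tilde r_v(a)$ be the complex affine function of
$\alpha_a$ that agrees with $r_v$ at $a_-$ and $a_+$. Then
$\tilde r_v(a)=(1+o(1))r_v(a)$. For $0\le\tau\le1$, put
\[
c_{av}(\tau)=1+\eps\alpha_a\beta_{b(v)}-2\tau\bar\omega\mu'_v\tilde r_v(a),
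\qquad W_\tau=\sum_{a,v}c_{av}(\tau)P^e_avv^* .
\]
Then $\det W_0=D_e$ and $W_\tau=I+o(1)$.

Let $a(v)$ be the row at which $r_v$ vanishes, so that
$\|(I-P^e_{a(v)})v\|^2\le\rho_v/r_0$. The vector
$w_v=\sum_a\tilde r_v(a)P^e_av$ satisfies $\|w_v\|=O(\sqrt{\rho_v})$ and
$v^*w_v=O(\rho_v)$. Also,
$v^*W_\tau=c_{a(v)v}(\tau)v^*+O(\sqrt{\rho_v})$. Hence
$v^*W_\tau^{-1}w_v=O(\rho_v)$. The derivative of $\log\det W_\tau$ equals
$-2\bar\omega\sum_v\mu'_v\,v^*W_\tau^{-1}w_v$, so
\[
|\det W_1-D_e|\le C_3\bar\mu .
\]
The constant $C_3$ does not depend on $C_2$, provided $\eps$ and $h$ are small
enough.

Write $c_{av}(1)=p_v\alpha_a+q_v$. If all $p_v\ne0$, then
\[
W_1=\Big(\sum_a\alpha_aP^e_a+\sum_v\frac{q_v}{p_v}vv^*\Big)\sum_vp_vvv^* .
\]
The bracket is a sum of two normal matrices. The points $\alpha_a$,
$a\in\cA_e$, are fractional linear images of collinear points, so they lie on
a circle or a line. Huang's theorem gives
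$\det W_1\in\conv\{\prod_vc_{\pi(v)v}(1)\}$. By continuity, this also holds if
some $p_v=0$. Moreover,
\[
\prod_vc_{\pi(v)v}(1)=z_\pi-2\bar\omega(1+o(1))\mu'(\pi).
\]
So some $\pi$ satisfies
$\Re(\omega(z_\pi-D_e))-\mu'(\pi)\ge-C_3\bar\mu$. In particular,
$\mu'(\pi)\le(C_1+C_3)|\eps|$. Choose $C_2>(C_1+C_3)/r_0$. Then
$r_v(\pi(v))=0$ whenever $\mu'_v\ne\mu_v$. Thus $\mu'(\pi)=\mu(\pi)$, and
\eqref{dual} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

Now $n$ may vary along the sequence. By Lemma~\ref{lem:geo}(a), every block
has the form $e=\{a,a'\}\times\{b,b'\}$. Decompose $\mathbb C^n$ under the two
projections $P^e_a$ and $Q^e_b$. An invariant plane on which their product has
trace $\nu$ contributes to $D_e$ the factor
\[
\nu\,e^{x_{ab}+x_{a'b'}}+(1-\nu)\,e^{x_{ab'}+x_{a'b}} .
\]
Choose one of these two matchings independently in each plane, with
probabilities $\nu$ and $1-\nu$. This defines the \emph{Bernoulli rounding} of
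$e$. It is tame, has mean $S^e$, and is determined by any one of its four
entries. Each entry is a sum of independent Bernoulli variables, with the same
variance $V_e=V^e_c$. We obtain
\begin{equation}\label{room}
\Lambda(x^e)=O(V_e|\eps|^2),\qquad
S_c\ge\tr K_c(I-K_c)\ge\sum_{e\ni c}V_e-C\eta ,
\end{equation}
where the last inequality is \eqref{cell} with $r=1$, which does not require
$\eta\to0$. We need roundings with a smaller range.

\begin{lemma}\label{lem:window}
Let $J$ be a finite sum of independent Bernoulli variables with variance at
most $V$, where $V\ge2$. If $r\in\mathbb C$ is close enough to $1$, in terms
of $V$ only, there is an integer random variable $J'$ with
\[
\E r^{J'}=\E r^J,\qquad\prob(J'=k)\le2\prob(J=k)\ \text{ for all }k,\qquad
|J'-\E J|\le CV^{3/4},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The law $p$ of $J$ is log-concave. Let $k_0,k_0+1,k_0+2$ carry its three
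largest masses, and let $p_*$ be the least of these. By Chebyshev's
inequality, $\max p\ge1/(7\sqrt V)$, and hence $|k_0-\E J|\le CV^{3/4}$. Put
$\ell=\lceil14\sqrt V\rceil$. At distance $\ell$ from the mode, $p$ is at most
half its maximum, since the total mass is one. Log-concavity then gives
$p(k)\le4p_*2^{-|k-k_0|/\ell}$ outside the three points.

Let $g_0(k)+g_1(k)X+g_2(k)X^2$ be the remainder of $X^{k-k_0}$ modulo
$(X-1)(X-r)(X-\bar r)$. Negative powers make sense because $X$ is invertible
modulo this polynomial. The $g_j(k)$ are real and sum to one, and
$r^k=\sum_jg_j(k)r^{k_0+j}$. If $|\log r|\le1/(10\ell)$, Newton's
interpolation formula gives
\[
|g_j(k)|\le C(1+|k-k_0|)^2e^{|k-k_0|/(5\ell)} .
\]
For a large absolute constant $C'$ and $w=C'\ell\log\ell$, it follows that
$\sum_{|k-k_0|>w}p(k)|g_j(k)|\le p_*$. For each $k$ with $|k-k_0|>w$, remove
the mass $p(k)$ and add $p(k)g_j(k)$ at $k_0+j$ for $j=0,1,2$. The result is a
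probability law with the three required properties.
\end{proof}

In a block, $e^{\ip{N^e}x}$ is a constant times $r^{N^e_c}$ with
$\log r=O(|\eps|)$. So the lemma yields two kinds of roundings.
\begin{itemize}
\item[(R1)] If $V_e=O(1)$, there is a rounding with $\|N^e-S^e\|=O(1)$ whose
law is at most twice that of the Bernoulli rounding.
\item[(R2)] If $V_e\ge V_0$, there is a rounding with $\|N^e-S^e\|\le V_e/8$.
Here $V_0\ge8$ is an absolute constant with $C(3V_0)^{3/4}\le V_0/8$.
\end{itemize}
For (R2), split the Bernoulli variables into groups with variances in
$[V_0,3V_0]$, and apply the lemma independently to each group.

\paragraph{Step 1: a coarse representation} This step is valid for any fixed
slack, with its own $G$, $\eta$ and blocks. Let $C_0$ be a constant in
Hoffman's bound that is valid for all the polyhedra of tables used below.
Call a block \emph{heavy} if $V_e\ge C_4(1+\eta)$, where $C_4\ge V_0$ is a
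large constant. Let $S'$ be a table with
\begin{equation}\label{adm}
S'\ge S/2\qquad\text{or}\qquad\|S'-S\|\le C_0\eta .
\end{equation}
If $C_4$ is large enough, \eqref{room} gives
$S'_c\ge\frac14\sum_{\text{heavy }e\ni c}V_e$ for every cell $c$.

Round $S'-\sum_{\text{heavy}}S^e$ to an integer array with the same margins,
and let $\varrho$ be the rounding error. Add independent roundings (R2) of the
heavy blocks. Since $V_e\ge8$ for these blocks, the result is always an
integer table. Taking expectations, and using Lemma~\ref{lem:factor} and
\eqref{room}, we get
\begin{equation}\label{coarse}
D\exp\big(\ip{S'-S+\varrho}x+E\big)\in\cK(x),\qquad
E=\sum_{\text{heavy}}\Lambda(x^e)-\Lambda(x)=O\big((1+\eta)|\eps|^2\big).
\end{equation}
Here $E$ does not depend on $S'$. The array $\varrho$ has zero margins and
$\|\varrho\|\le1$, and it is supported on $G$ if $S'$ is.

We return to the slack $s$ of Section~\ref{A3}. By Hoffman's bound, there is a
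table $S^*$ supported on $G$ with $\|S^*-S\|\le C_0\eta$.

\paragraph{Step 2: $\eta$ is bounded} Suppose that $\eta\to\infty$. Consider
the polygon
\[
\mathcal P=\Big\{\sum_{a,b}(S'_{ab}-S_{ab})\,ab:\ S'\text{ a table}\Big\}\ni0 .
\]
The edges of a polytope of tables are parallel to alternating $\pm1$ cycles,
and there are finitely many of these. So there is a fixed finite set
$\mathcal Z$ of unit complex numbers such that $\mathcal P$ is an intersection
of half-planes $\{y:\Re(\zeta'y)\le\text{const}\}$ with $\zeta'\in\mathcal Z$.
(Take $\mathcal Z$ non-empty and closed under multiplication by $\mathrm i$ to
cover segments and points.) Put
$\rho=\min_{\zeta'\in\mathcal Z}\max_{y\in\mathcal P}\Re(\zeta'y)$. Then
$\mathcal P$ contains the disc of radius $\rho$ about $0$.

Along a subsequence, the minimizing $\zeta'$ and an optimal slack $s'$ for it
are fixed. By duality $\ip S{s'}=\rho$, so the mass of $S$ outside the contact
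set of $s'$ is $O(\rho)$. We use \eqref{coarse} for the slack $s'$, so that
$E=O((1+\rho)|\eps|^2)$.

If $\rho\le1$, put $S''=S$. Suppose $\rho>1$. By Hoffman's bound, each point
of modulus $\rho$ in $\mathcal P$ is attained by a table within $C_0\rho$ of
$S$. Since $x_{ab}=\eps(ab+o(1))$, the convex set
$\{\ip{S'-S}x:S'\text{ a table}\}$ eventually contains the disc of radius
$\rho|\eps|/2$ about $0$. So there is a table $S''$ with $\ip{S''-S}x=-4E$.

In both cases, fix a large constant $M$ and take
\[
S'=S+\tfrac14(S''-S)+(M/\eta)(S^*-S).
\]
Eventually this is a table with $S'\ge S/2$. The exponent in \eqref{coarse}
becomes
\[
y=(M/\eta)\ip{S^*-S}x+\ip\varrho x+O(|\eps|^2)=O(|\eps|).
\]
By \eqref{linear}, $\Re(\kappa y)\ge(cM-C-o(1))|\eps|$, where $C$ does not
depend on $M$. For large $M$, the point $De^y\in\cK(x)$ contradicts
\eqref{sep}.

\paragraph{Step 3: $\eta$ tends to zero} Suppose that $\eta$ has a positive
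finite limit. Use \eqref{coarse} for the slack $s$, with $S'=S^*$. The
exponent $y$ is $O(|\eps|)$. Since $\ip\varrho s=0$, formula \eqref{linear}
gives $\Re(\kappa y)=|\eps|(\sigma+o(1))$. Again $De^y$ contradicts
\eqref{sep}.

\paragraph{Step 4: exact rounding} We now have $\eta\to0$. Along a
subsequence, each $V_e$ is bounded or tends to infinity. Let $L$ be the set of
blocks with bounded $V_e$. Use independent roundings, of type (R1) for
$e\in L$ and of type (R2) for $e\notin L$. If a cell $c$ lies in a block
outside $L$, then by \eqref{room}
\[
N_c=S_c+(m^0_c-m_c)+\sum_{e\ni c}(N^e_c-S^e_c)
\ge\tfrac78\sum_{e\ni c}V_e-O(1)>0 .
\]
So $\Omega$ is determined by $(N^e)_{e\in L}$. For any other cell,
$\prob(N_c<0)$ is at most $2^{|L|}$ times its value for the Bernoulli
roundings. That value is $O(\eta)$ by Lemma~\ref{lem:conflict}. This
contradicts Lemma~\ref{lem:glue} and proves Theorem~\ref{thm:2}. \qed

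\begin{thebibliography}{99}

\bibitem{Asiryan} V. Asiryan (2026). A proof of the Marcus--de Oliveira
conjecture for real normal matrices of order four. arXiv:2612.28466.

\bibitem{BMP} N. Bebiano, J. K. Merikoski and J. da Provid\^encia (1987). On a
conjecture of G. N. de Oliveira on determinants. \emph{Linear Multilinear
Algebra} 20, 167--170.

\bibitem{Drury92} S. W. Drury (1992). A counterexample to a question of
Merikoski and Virtanen on the compounds of unitary matrices. \emph{Linear
Algebra Appl.} 168, 251--257.

\bibitem{Drury06} S. W. Drury (2006). Essentially Hermitian matrices
revisited. \emph{Electron. J. Linear Algebra} 15, 285--296.

\bibitem{Fiedler} M. Fiedler (1971). Bounds for the determinant of the sum of
Hermitian matrices. \emph{Proc. Amer. Math. Soc.} 30, 27--31.

\bibitem{Halmos} P. R. Halmos (1969). Two subspaces. \emph{Trans. Amer. Math.
Soc.} 144, 381--389.

\bibitem{Hoffman} A. J. Hoffman (1952). On approximate solutions of systems of
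linear inequalities. \emph{J. Res. Nat. Bur. Standards} 49, 263--265.

\bibitem{HW} A. J. Hoffman and H. W. Wielandt (1953). The variation of the
spectrum of a normal matrix. \emph{Duke Math. J.} 20, 37--39.

\bibitem{Huang} H. Huang (2026). The Marcus--de Oliveira conjecture for one
spectrum on a circle or a line. arXiv:2612.30246.

\bibitem{Marcus} M. Marcus (1973). Derivations, Pl\"ucker relations, and the
numerical range. \emph{Indiana Univ. Math. J.} 22, 1137--1149.

\bibitem{MV} J. K. Merikoski and A. Virtanen (1989). Some notes on de
Oliveira's determinantal conjecture. \emph{Linear Algebra Appl.} 121, 345--352.

\bibitem{Oliveira} G. N. de Oliveira (1982). Normal matrices (research
problem). \emph{Linear Multilinear Algebra} 12, 153--154.

\bibitem{Shitov} Ya. N. Shitov (2025). A further sufficient condition for the
determinantal conjecture. \emph{Izv. Math.} 89(4), 862--869.

\bibitem{Zheng} D. Zheng (2026). The Marcus--de Oliveira conjecture for $n=4$.
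Preprint, doi:10.13140/RG.2.2.36790.25923, as reported in
\cite{Asiryan,Huang}.

\end{thebibliography}
\end{document}
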